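\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\Sm{\mathbb{S}}
\def\Cm{\mathbb{C}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\T{\mathcal{T}}
\def\Y{\mathcal{Y}}
\def\Sc{\mathcal{S}}

\title{Tensor tomography at infinite order:\\ decomposition, reconstruction and curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monard showed that on the Euclidean disk a tensor field has the same X-ray transform as a unique finite sum of trace-free, divergence-free tensors, whose transforms are orthogonal and can be inverted explicitly. We determine how far this picture extends to compact non-trapping manifolds with strictly convex boundary. In every dimension, the X-ray transform is a bijection from smooth \emph{infinite} sums of this type onto all smooth data if and only if the sectional curvature is nonpositive. Its inverse is then a convergent series of Beurling transforms, and the decomposition of $m$-tensors holds with the sharp constant $\sqrt{m+1}$. Among surfaces, orthogonality at all orders occurs only for Euclidean disks, whatever weight is placed on the data.
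\end{abstract}

\section{Introduction}

The geodesic X-ray transform $I$ integrates a symmetric tensor field along the geodesics of a manifold with boundary. It annihilates potential fields, so inverting it requires choosing a representative modulo the kernel. For an $m$-tensor on the Euclidean disk, Monard \cite{M} chooses a sum of trace-free, divergence-free tensors of orders $m,m-2,\dots$, now called the \emph{iterated-tt} representative. He proves that (i) it exists, is unique and is bounded by a constant $C_m$ times the original tensor, (ii) its components have orthogonal transforms, and (iii) each component is given by an exact formula in which $m$ plays no role. The extension to curved surfaces is left open there.

For tensors of a fixed order, the underlying decomposition is available on general manifolds \cite{DS}. On simple surfaces, Krishnan, Mishra and Monard \cite{KMM} reconstruct the representative by starting at the top order $m$ and descending, and the classical formulas for the lowest component hold up to a Fredholm equation \cite{PU}. Analogues of (ii) and (iii) were found by Kay and Monard for weighted transforms on the Euclidean disk \cite{KM}, and by Eptaminitakis, Monard and Zou on the Poincar\'e disk \cite{EMZ}. The latter authors point out that these methods are two-dimensional, and ask whether orthogonality can be expected in non-constant curvature. In any dimension, nonpositive curvature gives solenoidal injectivity \cite{PeSh} and a sharp stability estimate at each order \cite{PS}. For injectivity without a sign on the curvature, see \cite{PSU13} and the recent preprints \cite{R1,R2}.

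The first purpose of this article is to remove from (i) and (iii) the restrictions to finite order, to dimension two and to the disk. An arbitrary smooth function of position and direction has a unique iterated-tt representative \emph{exactly} when the sectional curvature is nonpositive. In that case a single formula inverts $I$ on all smooth data and describes its range on tensors of each order. The sufficiency part builds on the contraction property of the Beurling transform, due to Guillemin and Kazhdan \cite{GK} and Paternain, Salo and Uhlmann \cite{PSU15}, to which we add regularity up to the boundary at infinite order. For necessity, we construct approximate conformal Killing tensors of high order near any positively curved plane.

The second purpose is to show that (ii) is rigid. A compact non-trapping surface with strictly convex boundary on which (ii) holds at all orders, for some weight, is a Euclidean disk. In particular (ii) fails for ellipses and for geodesic disks in the hyperbolic plane.

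\section{Statement of the main results}

Throughout, $M$ is a smooth, compact, connected, non-trapping Riemannian manifold of dimension $d\ge2$ with strictly convex boundary, and $M^\circ$ is its interior. Let $X$ generate the geodesic flow $\varphi_t$ on the unit sphere bundle $SM$, and let $\tau$ be the exit time. Near $\partial M$, let $r$ be the distance to the boundary and $\mu=\langle v,\nabla r\rangle$. On the influx boundary $\partial_+SM=\partial SM\cap\{\mu>0\}$ we set
\[ If=\int_0^\tau f\circ\varphi_t\,dt. \]
Norms and inner products without subscript are those of $L^2(SM)$.

We use the following standard facts \cite[Chapters 3--5]{PSU23}. The manifold $M$ is contractible, so an orthonormal frame identifies $SM$ with $M\times\Sm^{d-1}$. The scattering relation $\Sc$ is a smooth involution of $\partial SM$. The operator $X$ maps $C^\infty(SM)$ onto itself. A smooth $f$ satisfies $If=0$ if and only if $f=Xp$ with $p$ smooth and $p|_{\partial SM}=0$. Finally, by Santal\'o's formula,
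\begin{equation}\label{poincare}
\|p\|\le C\|Xp\|\qquad\text{if } p|_{\partial SM}=0.
\end{equation}

\noindent{\bf Data space.} For a function $\D$ on $\partial_+SM$, let $A_-\D$ be its $\Sc$-odd extension. Define the Fr\'echet space
\[ \Y=\{\D:\ A_-\D\in C^\infty(\partial SM)\},\qquad \|\D\|_s=\|A_-\D\|_{H^s(\partial SM)}. \]
Since $A_-I(XU)=U\circ\Sc-U$ on $\partial SM$, the operator $I$ maps $C^\infty(SM)$ into $\Y$, continuously by the closed graph theorem. It is onto, because
\begin{equation}\label{lift}
I(XU)=\D\qquad\text{whenever } U\in C^\infty(SM),\quad U|_{\partial SM}=-\tfrac12A_-\D.
\end{equation}

\noindent{\bf The representative at finite order.} Write $L^2(SM)=\bigoplus_{k\ge0}H_k$ and $f=\sum f_k$ for the expansion in fiberwise spherical harmonics, and let $\Omega_k=H_k\cap C^\infty(SM)$. Symmetric $m$-tensors correspond to $S^m=H_m\oplus H_{m-2}\oplus\cdots$. One has $X=X_++X_-$ with $X_\pm:\Omega_k\to\Omega_{k\pm1}$ and, formally, $X_+^*=-X_-$. Set
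\[ \T=\{g\in C^\infty(SM):\ X_-g=0\},\qquad \T_k=\T\cap\Omega_k. \]
Thus $\T_0=C^\infty(M)$, $\T_1$ consists of the solenoidal one-forms, and $\T_k$ of the trace-free, divergence-free $k$-tensors. On the Euclidean disk, $\T\cap S^m$ consists of the smooth representatives of \cite[Theorem 1]{M}.

The Dirichlet problem for the strongly elliptic operator $-X_-X_+$ on $\Omega_k$ is uniquely solvable \cite{DS}. Hence each $f\in H_k$ with $k\ge1$ has a unique orthogonal splitting
\[ f=X_+u+Pf,\qquad u\in H_{k-1}\cap H^1_0(SM),\qquad X_-Pf=0, \]
whose terms are smooth if $f$ is (cf.\ \cite[Theorem 1.5]{DS}). Define $Bf=-X_-u\in H_{k-2}$, so that $f=Xu+Pf+Bf$. On $H_0$ put $P=Id$ and $B=0$. By iteration, every $f$ of finite degree can be written as
\begin{equation}\label{finite}
f=Xp+Rf,\qquad R=\sum_{j\ge0}PB^j,\qquad X_-Rf=0,
\end{equation}
with $p\in H^1_0(SM)$ of finite degree. In particular $IRf=If$. There is only one splitting with these properties: if $X_-Xp=0$, the top component of $p$ solves the homogeneous Dirichlet problem. Let $C_m$ be the $L^2$ norm of $R$ on $S^m$. On the disk, this is the best constant in \cite[Theorem 1]{M}.

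\medskip
\noindent{\bf Main results.}

\begin{theorem}[Decomposition]\label{thm:decomp}
The following are equivalent.
\begin{itemize}
\item[(a)] The sectional curvature of $M$ is nonpositive.
\item[(b)] For every $f\in C^\infty(SM)$ there is a unique $g\in\T$ with $Ig=If$.
\item[(c)] There are $s$ and $C$ such that $\|g\|\le C\|Ig\|_s$ for all $g\in\T$ of finite degree.
\item[(d)] $C_m$ grows at most polynomially in $m$.
\end{itemize}
When they hold, $I:\T\to\Y$ is an isomorphism of Fr\'echet spaces, and
\begin{equation}\label{bounds}
\|g\|\le C\|Ig\|_{1/2}\quad(g\in\T),\qquad\qquad C_m\le\sqrt{m+1}\quad(m\ge0).
\end{equation}
For even $m$, the second bound is an equality if $d=2$, and is optimal up to a factor depending only on $d$ if $d\ge3$.
\end{theorem}

\begin{theorem}[Range decomposition]\label{thm:range}
Assume (a). Every $\D\in\Y$ has a unique expansion $\D=\sum_{k\ge0}\Pi_k\D$ converging in $\Y$ with $\Pi_k\D\in I(\T_k)$, and the projections $\Pi_k$ are continuous. Moreover, $\D$ is the transform of a smooth $m$-tensor if and only if $\Pi_k\D=0$ for all $k\notin\{m,m-2,\dots\}$.
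\end{theorem}

When $d=2$ the summands split further. Identify $M$ conformally with the closed unit disk, with coordinate $z$, and let $\zeta=dz(v)$. For $k\ge1$ let $\A_k$ be the space of all $h(z)\zeta^k$ with $h\in C^\infty(M)$ holomorphic, and let $\A_{-k}=\overline{\A_k}$. Let $X=\eta_++\eta_-$ be the splitting into operators which raise and lower the signed Fourier mode, and $X_\perp=-i(\eta_+-\eta_-)$. Then $\T_k=\A_k\oplus\A_{-k}$ for $k\ge2$, and $\T_1=X_\perp C_0^\infty(M)\oplus\A_1\oplus\A_{-1}$, where $C_0^\infty(M)$ denotes the smooth functions vanishing on $\partial M$. This gives an even and an odd list of summands:
\begin{equation}\label{lists}
\begin{aligned}
&I(C^\infty(M)),\ I(\A_{2}),\ I(\A_{-2}),\ I(\A_{4}),\ I(\A_{-4}),\ \dots\\
&I(X_\perp C_0^\infty(M)),\ I(\A_{1}),\ I(\A_{-1}),\ I(\A_{3}),\ I(\A_{-3}),\ \dots
\end{aligned}
\end{equation}
Let $d\Sigma$ be the natural measure on $\partial_+SM$. By a \emph{weight} we mean a smooth $\omega>0$ on $\partial_+SM$ with $\int\tau^2\omega\mu\,d\Sigma<\infty$. This is precisely the condition for $\langle\D,\D'\rangle_\omega=\int\D\,\overline{\D'}\,\omega\mu\,d\Sigma$ to be finite on $\Y$. The inner product of \cite{M} corresponds to $\omega=1/\mu$.

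\begin{theorem}[Orthogonality]\label{thm:orth}
Let $d=2$, with no assumption on the curvature. There is a weight for which the spaces within each list \eqref{lists} are mutually orthogonal if and only if $M$ is isometric to a round Euclidean disk.
\end{theorem}

Exact reconstruction does not depend on orthogonality.

\begin{theorem}[Reconstruction]\label{thm:recons}
Assume (a), and let $g\in\T$ and $\D=Ig$. Let $U$ be any smooth extension of $-\frac12A_-\D$ to $SM$, and put $f=XU$. Then
\begin{equation}\label{recons}
g_k=\sum_{j=0}^\infty PB^jf_{k+2j},\qquad k\ge0,
\end{equation}
with convergence in $C^\infty(SM)$, and $\Pi_k\D=Ig_k$. If only $f_{\le n}=f_0+\dots+f_n$ is used, the total error is
\[ \|g-Rf_{\le n}\|\le\sqrt2\sum_{k>n}\|f_k\|=O(n^{-\infty}). \]
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] Each application of $P$ or $B$ is an elliptic Dirichlet problem on $M$. Geodesics enter \eqref{recons} only through the scattering relation, and no bound on the order is needed.
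\item[(ii)] The operator $B$ is the transpose of the Beurling transform of \cite{PSU15}, with Dirichlet conditions, and \eqref{recons} is dual to the series of formal invariant distributions constructed there. At a fixed order, estimates like the first one in \eqref{bounds} are due to Paternain and Salo \cite{PS}, whose frequency localization we use.
\item[(iii)] Theorem \ref{thm:orth} concerns compact surfaces and all orders simultaneously. We do not classify orthogonality at a single order, or in dimension $d\ge3$.
\end{itemize}
\end{remark}

\noindent{\bf Outline.} Theorem \ref{thm:decomp} is proved in Section \ref{sec:decomp}. Sections \ref{sec:energy}--\ref{sec:unique} assume nonpositive curvature, and Section \ref{sec:positive} shows that this is necessary. Theorems \ref{thm:range} and \ref{thm:orth} are proved in Section \ref{sec:range}, and Theorem \ref{thm:recons} in Section \ref{sec:recons}.

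\section{Decomposition of an integrand - Proof of Theorem \ref{thm:decomp}}\label{sec:decomp}

\subsection{Energy inequalities and the constant $C_m$}\label{sec:energy}

We recall the frequency-localized Pestov identity \cite[Sections 3--4]{PS}. For $u\in\Omega_k$, $k\ge1$,
\begin{equation}\label{pestov}
b_k\|X_+u\|^2=a_k\|X_-u\|^2+\|Zu\|^2-(\mathcal R\nabla^vu,\nabla^vu)+Q(u).
\end{equation}
Here $\mathcal R$ is the curvature operator, which is nonpositive under (a), and $\nabla^v,\nabla^h$ are the vertical and horizontal gradients. The term $Q(u)$ is a quadratic form in $u|_{\partial SM}$ alone. The field $Zu$ is the vertically divergence-free part of $\nabla^hu$, and satisfies $\|Zu\|^2\le\|\nabla^hu\|^2\le\|Zu\|^2+d\|Xu\|^2$. The constants are
\[ a_1=d-1,\qquad a_k=2k+d-2-\frac{d-2}{k+d-3}\quad(k\ge2),\qquad b_k=2k+d-2-\frac{d-2}{k+1}. \]
Put $\delta_0=1$ and $\delta_k=\max(1,b_k/a_k)$. If $d\ge4$, all $\delta_k$ equal $1$. If $d=2$, the same holds except that $\delta_1=2$. If $d=3$, then $\delta_k=1+(k+1)^{-2}(2k-1)^{-1}$ for $k\ge1$, and $\sum_{k\ge1}(k+1)^{-2}<\log2$. In every case
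\[ \pi_k:=\delta_k\delta_{k-2}\delta_{k-4}\cdots\in[1,2],\qquad\text{with }\pi_k:=1\text{ for }k<0. \]

\begin{lemma}\label{lem:energy}
Assume (a). There is $C$ such that for all $k\ge0$ and $u,U\in\Omega_k$,
\begin{align}
\|X_-u\|^2&\le\delta_k\|X_+u\|^2+C\|U\|_{H^1}^2&&\text{if } u=U\text{ on }\partial SM,\label{contr}\\
\|u\|_{H^1}&\le C(k+1)\|X_+u\|&&\text{if } u=0\text{ on }\partial SM.\label{coerc}
\end{align}
\end{lemma}

\begin{proof}
The case $k=0$ is clear. For $k\ge1$, applying \eqref{pestov} to $U$ gives $|Q(U)|\le Ck\|U\|^2_{H^1}$. Since $Q(u)=Q(U)$ and $a_k\ge k$, applying it to $u$ gives \eqref{contr}. If $u$ vanishes on the boundary, then $\|Xu\|^2\le3\|X_+u\|^2$ and $\|Zu\|^2\le b_k\|X_+u\|^2$, which controls $\nabla^hu$. The rest of the $H^1$ norm is controlled by \eqref{poincare} and $\|\nabla^vu\|^2=k(k+d-2)\|u\|^2$.
\end{proof}

\noindent{\bf Upper bound for $C_m$.} We claim that
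\begin{equation}\label{onemode}
\|Rf\|^2\le\pi_{k-1}\|f\|^2,\qquad f\in H_k.
\end{equation}
This is clear for $k=0,1$. For $k\ge2$ write $f=X_+u+Pf$. By density, \eqref{contr} with $U=0$ applies to $u$. Since $RBf$ has degree at most $k-2$, induction gives
\[ \|Rf\|^2=\|Pf\|^2+\|RBf\|^2\le\|Pf\|^2+\pi_{k-3}\delta_{k-1}\|X_+u\|^2\le\pi_{k-1}\|f\|^2. \]
By Cauchy--Schwarz, $C_m^2$ is at most the sum of $\pi_{k-1}$ over $k=m,m-2,\dots\ge0$. Since $\pi_{-1}=1$, this sum is at most $m+1$.

\medskip
\noindent{\bf Lower bound for $C_m$.} Let $m$ be even. Then
\[ F(t)=\frac{\sin((m+1)\arcsin t)}{(m+1)t}=1+tq(t), \]
where $q$ is an odd polynomial of degree less than $m$. Let $g=\chi e^{i\lambda r}\in\T_0$, where $\chi\in C_c^\infty(M^\circ)$ is nonzero and supported near the boundary. As $\lambda\to\infty$,
\[ f:=g+X\big((i\lambda)^{-1}q(\mu)g\big)=F(\mu)g+O(\lambda^{-1}). \]
We have $f\in S^m$, and $Rf=g$ by uniqueness in \eqref{finite}. Hence $C_m^{-2}$ is at most the mean of $F(\mu)^2$ over $\Sm^{d-1}$. For $d=2$ this is the mean of a Fej\'er kernel divided by $m+1$, that is, $1/(m+1)$. For $d\ge3$ it is $O(1/(m+1))$, because $\mu$ has a bounded density and $|F(t)|\le\min(1,1/((m+1)|t|))$.

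\subsection{Existence at infinite order}\label{sec:exist}

Let $L=X_-X$. For integers $s\ge-1$ and $N\ge0$, set
\[ \|u\|_{s,N}^2=\sum_k(k+1)^{2N}\|u_k\|^2_{H^s(M;L^2(\Sm^{d-1}))}, \]
where $H^{-1}$ is dual to $H^1_0$. These norms define the topology of $C^\infty(SM)$. We write $|u|_s\lesssim|F|_t$ if for every $N$ there are $C,N'$ with $\|u\|_{s,N}\le C\|F\|_{t,N'}$. The constants may not depend on the functions involved, and in particular not on their degree.

\begin{proposition}\label{prop:reg}
Assume (a). For $p\in C^\infty(SM)$ of finite degree with $p|_{\partial SM}=0$, and every $s\ge0$, we have $|p|_{s+1}\lesssim|Lp|_{s-1}$.
\end{proposition}

\begin{proof}
{\bf The case $s=0$.} Let $F=Lp$, so that $F_k=X_-(X_+p_k+X_-p_{k+2})$. Pairing with $p_k$ and using Lemma \ref{lem:energy}, we get
\begin{equation}\label{rec}
\|X_+p_k\|\le\delta_{k+2}^{1/2}\|X_+p_{k+2}\|+C(k+1)\|F_k\|_{-1,0}.
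\end{equation}
Since $p$ has finite degree, iteration gives $\|X_+p_k\|\le C\sum_{l\ge k}(l+1)\|F_l\|_{-1,0}$. By \eqref{coerc},
\[ (k+1)^{N+1}\|p_k\|_{1,0}\le C\sum_l(l+1)^{N+3}\|F_l\|_{-1,0}\le C\|F\|_{-1,N+4}. \]
Hence $\|p\|_{1,N}\le C\|F\|_{-1,N+4}$.

{\bf Tangential derivatives.} Write $v=\sum\xi_ie_i$ in the orthonormal frame. Then $X_\pm=\sum\xi_i^\pm\nabla_i$, where $\xi_i^\pm$ are the raising and lowering parts of multiplication by $\xi_i$, and $\nabla_i$ is $e_i$ plus a $C^\infty(M)$-linear combination of rotation fields of the sphere. So $L$ is a second order differential operator in $x$, whose coefficients are $C^\infty(M)$-linear combinations of finite products of the $\xi_i^\pm$ and of rotation fields. Such coefficients cost only a finite shift of the index $N$.

Suppose the estimate holds for $s$, and let $Y$ be a vector field on $M$ tangent to $\partial M$. Then $Yp$ has finite degree and vanishes on the boundary, and $[L,Y]$ is a second order operator of the same kind as $L$. Therefore
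\[ |Yp|_{s+1}\lesssim|YLp|_{s-1}+|[L,Y]p|_{s-1}\lesssim|Lp|_s+|p|_{s+1}\lesssim|Lp|_s. \]
This controls all $x$-derivatives of $p$ of order at most $s+2$, except for $w=\partial_r^{s+2}p$ in a collar of $\partial M$.

{\bf The normal derivative.} The coefficient of $\partial_r^2$ in $L$ is $\mu^-\mu$, where $\mu^\pm$ are the raising and lowering parts of multiplication by $\mu$. So $G=\mu^-\mu w$ differs from $\partial_r^sLp$ by terms already controlled, and $|G|_0\lesssim|Lp|_s$ in the collar.

For a spherical harmonic $h$ of degree $k$ we have, in $L^2(\Sm^{d-1})$,
\[ \|\mu^-h\|^2\le\delta_k\|\mu^+h\|^2,\qquad\|h\|\le C(k+1)\|\mu^+h\|. \]
Indeed, after a rotation $\mu=\xi_1$, and it suffices to apply Lemma \ref{lem:energy} on the Euclidean ball to $\lambda^{-1}\chi(x)e^{i\lambda x_1}h(\xi)$, with $\chi$ compactly supported, and let $\lambda\to\infty$. Pairing $G_k=\mu^-(\mu^+w_k+\mu^-w_{k+2})$ with $w_k$ on each fiber now gives
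\[ \|\mu^+w_k\|\le\delta_{k+2}^{1/2}\|\mu^+w_{k+2}\|+C(k+1)\|G_k\|. \]
Summing as after \eqref{rec}, we find $|w|_0\lesssim|G|_0$. This proves the estimate for $s+1$.
\end{proof}

If $f$ is smooth and of finite degree, the function $p$ in \eqref{finite} satisfies $Lp=X_-f$. By Proposition \ref{prop:reg}, the maps $f\mapsto p$ and $f\mapsto Rf=f-Xp$ are continuous for the topology of $C^\infty(SM)$. Functions of finite degree are dense, so $R$ extends to a continuous map
\begin{equation}\label{ext}
R:C^\infty(SM)\to\T,\qquad Rf=\lim_{n\to\infty}Rf_{\le n},\qquad IRf=If.
\end{equation}
This proves existence in (b).

\subsection{Uniqueness and stability}\label{sec:unique}

Let $g\in\T$. By the trace theorem, $-\frac12A_-Ig$ has a smooth extension $U$ with $\|U\|_{H^1}\le C\|Ig\|_{1/2}$. By \eqref{lift}, $I(g-XU)=0$. Hence $g=Xu$ for a smooth $u$ equal to $U$ on $\partial SM$, that is,
\[ X_-u_1=g_0,\qquad X_-u_{k+2}=g_{k+1}-X_+u_k\quad(k\ge0). \]
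Since $X_-g_{k+1}=0$ and $u_k-U_k$ vanishes on the boundary, $(g_{k+1},X_+u_k)=(g_{k+1},X_+U_k)$. With $E_k=\|X_-u_k\|^2$, inequality \eqref{contr} yields
\begin{align*}
E_{k+2}&=\|g_{k+1}\|^2-2\,\mathrm{Re}\,(g_{k+1},X_+U_k)+\|X_+u_k\|^2\\
&\ge\tfrac12\|g_{k+1}\|^2+\delta_k^{-1}E_k-C\|U_k\|_{H^1}^2.
\end{align*}
Multiplying by $\pi_k\in[1,2]$, we obtain
\[ \tfrac12\|g_{k+1}\|^2\le\pi_kE_{k+2}-\pi_{k-2}E_k+C\|U_k\|^2_{H^1}. \]
We sum over $k\ge0$. Here $E_0=0$, $E_1=\|g_0\|^2$, and $E_k\to0$ because $u$ is smooth. The sum telescopes to
\[ \|g_0\|^2+\tfrac12\sum_{k\ge1}\|g_k\|^2\le C\|U\|^2_{H^1}\le C\|Ig\|_{1/2}^2. \]
This proves the first bound in \eqref{bounds}, and with it uniqueness in (b). So $I:\T\to\Y$ is a continuous bijection, and it is an isomorphism by the open mapping theorem. We have shown that (a) implies all the other assertions of Theorem \ref{thm:decomp}.

\subsection{Necessity of nonpositive curvature}\label{sec:positive}

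When $d\ge3$, the equation $X_+u=0$ is overdetermined and in general has no local solutions. We solve it approximately for large degree. Trace-free tensors are viewed as polynomials on the complex null cone, as in twistor theory \cite{LB}, and a Gaussian beam construction is carried out on that cone.

\begin{proposition}\label{prop:quasi}
Suppose that some sectional curvature is positive. For every $N$ and all sufficiently large $k$, there is $h\in\Omega_k$, compactly supported over $M^\circ$, with $\|h\|=1$ and $\|X_+h\|_{H^N}\le k^{-N}$.
\end{proposition}

\begin{proof}
{\bf The flow on the null cone.} Choose normal coordinates $x$ at an interior point such that the plane spanned by $\partial_1,\partial_2$ has curvature $K>0$ at $x=0$. Put $z=x_1+ix_2$ and $y=(x_3,\dots,x_d)$. Let $e_i$ be the radial parallel transport of $\partial_i$, and $\varpi_{jl}=\langle\nabla e_j,e_l\rangle$. These forms vanish at $0$, and
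\[ \varpi_{12}=\tfrac12\sum_{i,j}d\varpi_{12}|_0(\partial_i,\partial_j)\,x_i\,dx_j+O(|x|^2),\qquad d\varpi_{12}|_0(\partial_1,\partial_2)=-K. \]
With $v=\sum\xi_ie_i$, we have
\[ X=\sum_i\xi_ie_i-\sum_{i,j,l}\xi_i\xi_j\varpi_{jl}(e_i)\,\partial_{\xi_l}. \]
This operator acts on functions holomorphic in $\xi\in\Cm^d$ and annihilates $\xi\cdot\xi$, so it restricts to the cone $\xi\cdot\xi=0$.

Let $\ell=\xi_1+i\xi_2$, $\xi'=(\xi_3,\dots,\xi_d)$ and $w=\xi'/\ell$. (If $d=2$, the variables $y,\xi',w$ are absent.) Where $\ell\ne0$, the cone is parameterized by $\xi=\ell\,\big(\frac{1-w\cdot w}{2},\frac{1+w\cdot w}{2i},w\big)$. By homogeneity, on this set
\[ X(\ell^kF(x,w))=\ell^{k+1}(\Theta+k\beta)F,\qquad\beta=\ell^{-2}X\ell, \]
where $\Theta$ is a complex vector field in $(x,w)$. Its coefficients and $\beta$ are smooth in $x$ and polynomial in $w$. At the origin, $\Theta=\partial_z$. Moreover $\beta(0,w)=0$ and $\beta(x,0)=-i\varpi_{12}(\frac12(e_1-ie_2))$. Therefore
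\[ \beta=\tfrac K4\bar z+c\cdot y+O(|(x,w)|^2)\qquad\text{for some }c\in\Cm^{d-2}. \]

{\bf The phase.} Let
\[ \phi(x)=-\tfrac K4|z|^2-z\,(c\cdot y)-\Lambda|y|^2. \]
Since $K>0$, we can fix $\Lambda$ so large that $\mathrm{Re}\,\phi$ is negative definite. By construction, $\Theta\phi+\beta$ vanishes to order $2$ at the origin. The operator $\Theta-\partial_z$ does not lower the order of vanishing. So an error vanishing to order $j\ge2$ is improved to order $j+1$ by subtracting from the phase a homogeneous $z$-primitive of its leading Taylor term. Given $J$, we thus obtain a polynomial $\psi(x,w)$, vanishing to order $3$, such that
\[ \rho:=\Theta(\phi+\psi)+\beta=O(|(x,w)|^{J+2}). \]

{\bf The tensor.} Let $\chi(x)$ be a cutoff equal to $1$ near $0$, and set
\[ u=\chi\,\ell^ke^{k\phi}E,\qquad E=\sum_{j=0}^J\frac{(k\psi)^j}{j!}. \]
On the part of the cone where $\ell\ne0$, we have $Xu=u'$ with
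\[ u'=\ell^{k+1}e^{k\phi}\Big((\Theta\chi)E+k\chi\rho E-k\chi\,(\Theta\psi)\frac{(k\psi)^J}{J!}\Big). \]
The degrees in $w$ are bounded independently of $k$. So for large $k$, the functions $u$ and $u'$ are homogeneous polynomials in $\xi$ of degrees $k$ and $k+1$, and both are divisible by $\ell^2$. Then $Xu-u'$ vanishes on the whole cone, hence is divisible by $\xi\cdot\xi$. Its restriction to the unit sphere has degree at most $k-1$, and so
\begin{equation}\label{top}
X_+u_k=(Xu)_{k+1}=u'_{k+1}.
\end{equation}

{\bf Estimates.} Constants may now depend on $J$, but not on $k$. On the real unit sphere, $|\ell|^2=1-|\xi'|^2$. Gaussian and Beta integrals give, over the support of $\chi$,
\[ \nu_k:=\|\chi\ell^ke^{k\phi}\|\asymp k^{-(d-1)/2},\qquad\big\||x|^i|w|^j\ell^ke^{k\phi}\big\|\le C_{ij}k^{-(i+j)/2}\nu_k. \]
Consequently $\|u-\chi\ell^ke^{k\phi}\|\le Ck^{-1/2}\nu_k$ and $\|u'\|\le Ck^{-J/2}\nu_k$. Since $\ell^k$ is harmonic, the first bound gives $\|u_k\|\ge\nu_k/2$ for large $k$.

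The function $u$ is a finite sum of constant multiples of $k^j\chi\,x^\alpha(\xi')^\gamma\ell^{k-|\gamma|}e^{k\phi}$ with $|\alpha|+|\gamma|\ge3j$. Hence $\|u\|_{C^s}\le C_sk^s$. The projections onto $H_k$ are uniformly bounded on each Sobolev space. By \eqref{top}, $h=u_k/\|u_k\|$ therefore satisfies
\[ \|X_+h\|\le Ck^{-J/2},\qquad\|X_+h\|_{H^{2N}}\le Ck^{2N+d}. \]
Interpolation gives $\|X_+h\|_{H^N}\le Ck^{N+d/2-J/4}$, and we take $J>8N+2d$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:decomp}]
Suppose that (a) fails. Take $h$ as in Proposition \ref{prop:quasi} with $N\ge1$, and decompose $f=X_+h\in\Omega_{k+1}$ as $f=Xp+g$ according to \eqref{finite}. By construction $p_k=h$. Hence, by \eqref{poincare},
\[ 1\le\|p\|\le C\|Xp\|\le C(k^{-N}+\|g\|), \]
so that $\|g\|\ge c>0$ for large $k$. It follows that $C_{k+1}\ge ck^N$, and since $N$ is arbitrary, (d) fails.

Given $s$, continuity of $I$ lets us choose $N$ so that $\|Ig\|_s=\|If\|_s\le C\|f\|_{H^N}\le Ck^{-N}$. So (c) fails. Finally, (b) says that $I:\T\to\Y$ is bijective, which implies (c) by the open mapping theorem. So (b) fails too.
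\end{proof}

\section{Range decomposition - Proofs of Theorems \ref{thm:range} and \ref{thm:orth}}\label{sec:range}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Each $g\in\T$ has a unique expansion $g=\sum g_k$ converging in $C^\infty(SM)$ with $g_k\in\T_k$, and $g\mapsto g_k$ is continuous. The isomorphism $I:\T\to\Y$ carries this expansion to $\Y$, with $\Pi_kIg=Ig_k$. If $\D=If$ with $f\in S^m$ smooth, then $\D=IRf$ and $Rf\in\T\cap S^m$, so the stated projections vanish. Conversely, if they vanish, the preimage of $\D$ in $\T$ is a smooth $m$-tensor.
\end{proof}

We turn to Theorem \ref{thm:orth}. Orthogonality on the Euclidean disk with $\omega=1/\mu$ is \cite[Theorem 2 and Proposition 13]{M}; see also \cite[Theorem 8]{KM}. For the converse, assume orthogonality for a weight $\omega$. Reversal of geodesics preserves $\mu\,d\Sigma$, as well as $\D\overline{\D'}$ when $\D,\D'$ come from the same list \eqref{lists}. We may therefore replace $\omega$ by its even part. We extend $\omega$ to be constant along geodesics.

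In the rest of this section, $W_{[k]}$ denotes the signed Fourier mode $k$ of a function $W$ with respect to $\sigma=\zeta/|\zeta|$. Recall that for $k\in\mathbb Z$, we have $\eta_-(h\zeta^k)=0$ if and only if $h$ is holomorphic.

\subsection{Fiberwise holomorphic first integrals}

Let $a(x,v)$ and $b(x,v)$ be the $z$-coordinates of the entry and exit points of the geodesic through $(x,v)$. For $F\in C^\infty(M)$ holomorphic, put
\[ W^F=\omega\,(F(b)-F(a))=\omega\,I(XF),\qquad XF=F'(z)\zeta\in\A_1. \]
This is an odd first integral, smooth over $M^\circ$. By Santal\'o's formula it belongs to $L^1(SM)$, and $(W^F,f)=\langle I(XF),If\rangle_\omega$ for all smooth $f$.

\begin{lemma}\label{lem:holo}
The function $W^F$ has only modes $k\ge1$.
\end{lemma}

\begin{proof}
Write $W=W^F$. Orthogonality to $I(X_\perp C_0^\infty(M))$ gives $(X_\perp W)_{[0]}=0$. Together with $(XW)_{[0]}=0$, this gives $\eta_+W_{[-1]}=0$.

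Suppose that $\eta_+W_{[-k]}=0$ for some odd $k\ge1$. By the Dirichlet problem for $\eta_+\eta_-$, any smooth $f$ of mode $-k$ can be written as $\eta_-u+h$, with $h\in\A_{-k}$ and $u$ smooth and zero on the boundary. We have $(W,h)=0$ by hypothesis. To see that $(W,\eta_-u)=0$, cut $u$ off at distance $\varepsilon$ from the boundary and integrate by parts. Since $u=O(r)$, the error is at most $C\int_{r\le2\varepsilon}|W|$, which tends to $0$. Thus $W_{[-k]}=0$, and then $XW=0$ gives $\eta_+W_{[-k-2]}=0$. The lemma follows by induction.
\end{proof}

Set $G=W^z=\omega(b-a)$, $s=a+b$ and $p=ab$. The pair $(s,p)$ takes values in the closed symmetrized bidisc, whose function theory \cite{AY} suggests the next argument.

\begin{lemma}\label{lem:killing}
On each interior fiber, $s$ and $p$ extend holomorphically to $|\sigma|<1$, where both roots of $T^2-sT+p$ have modulus at most $1$. The function $G$ does not vanish on $SM^\circ$, and
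\[ Y_0=1/G,\qquad Y_1=s/G,\qquad Y_2=p/G \]
have only the modes $\pm1$. Moreover, $(Y_0)_{[-1]}$ vanishes nowhere.
\end{lemma}

\begin{proof}
Fix an interior fiber. The flow deforms it, within $SM$, into its loop of exit vectors, so $\zeta$ has winding number $1$ on that loop. There $\mathrm{Re}(\zeta/b)>0$, so $b$ has degree $1$, and so does $a(\sigma)=b(-\sigma)$. In particular $G\not\equiv0$, since an even map has even degree.

By Lemma \ref{lem:holo}, the functions $G$, $Gs=W^{z^2}$ and $G(s^2-p)=W^{z^3}$ extend holomorphically to $|\sigma|<1$. Hence $s$ and $p$ extend meromorphically. For $|t|<1$ and $F=z/(1-tz)$, we have on the circle
\[ (1-ts+t^2p)\,W^F=G. \]
After multiplication by $G^2$, this is an identity in the disk algebra, so it persists for $|\sigma|<1$. Wherever $G\ne0$, it follows that $1-ts+t^2p\ne0$ for all $|t|<1$. So both roots of $T^2-sT+p$ lie in the closed unit disk. Thus $s$ and $p$ are bounded, hence holomorphic. Their boundary values are $a+b$ and $ab$, because $G\neq0$ almost everywhere on the circle.

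On the circle, $p$ is smooth, even, unimodular and of degree $2$. It is therefore a Blaschke factor in $\sigma^2$, that is,
\[ p=\Phi/\bar\Phi,\qquad\Phi=c_1\sigma+c_2\sigma^{-1},\qquad|c_2|<|c_1|. \]
Since $(b-a)^2=-|b-a|^2p$, we have $(G\bar\Phi)^2=-|G\Phi|^2$. So $G\bar\Phi$ is purely imaginary. It also has only nonnegative modes, hence is a nonzero constant. Therefore $Y_0$ and $Y_2$ are nonzero multiples of $\bar\Phi$ and $\Phi$. Finally, $Y_1=sY_0$ has only modes $k\ge-1$, is odd and is purely imaginary. So it has only the modes $\pm1$.
\end{proof}

\subsection{The curvature is constant}

The $Y_j$ are first integrals that are linear in $v$, so they correspond to complex Killing fields. They are linearly independent. Indeed, if $c_0+c_1(a+b)+c_2ab=0$ for all geodesics, then shrinking geodesics to a boundary point gives $c_0+2c_1a+c_2a^2=0$ for all $|a|=1$. A connected surface with three independent Killing fields has constant curvature $K$.

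Since $M$ is simply connected, it has an isometric immersion into the model surface of curvature $K$, smooth up to the boundary. Its Killing fields are pulled back from the model, so the $Y_j$ extend smoothly to $SM$.

The equation $XY_j=0$ gives $(Y_j)_{[-1]}=y_j(z)/\zeta$ with $y_j$ holomorphic. From the definitions, $\bar Y_0=-Y_2$ and $\bar Y_1=-Y_1$. Thus
\begin{equation}\label{modes}
Y_0=y_0/\zeta-\bar y_2/\bar\zeta,\qquad Y_1=y_1/\zeta-\bar y_1/\bar\zeta.
\end{equation}
The function $Y_0z^2-Y_1z+Y_2=(z-a)(z-b)/G$ vanishes on $\partial SM$. Taking its mode $-1$ and using the maximum principle, we get
\begin{equation}\label{quad}
y_0z^2-y_1z+y_2=0\qquad\text{on }M.
\end{equation}
At $\sigma=0$ we have $s=y_1/y_0$ and $p=y_2/y_0$. So there the roots of $T^2-sT+p$ are $z$ and a second point $z^*$, with $|z^*|\le1$.

We claim that $z^*\ne z$ at some interior point. Otherwise $y_1=2zy_0$ and $y_2=z^2y_0$, and \eqref{modes} gives $Y_1=2zY_0$ when $|z|=1$. On $\partial_+SM$, where $z=a$, this means $b=a$. That contradicts $G\ne0$.

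\subsection{The surface is a Euclidean disk}

\noindent{\bf The curvature vanishes.} Suppose that $K\ne0$. The standard generators of $\mathfrak{so}(3)$ or $\mathfrak{so}(2,1)$, suitably scaled, give Killing fields $Z_1,Z_2,Z_3$ and signs $\epsilon_i$ such that $v=\sum\epsilon_i\langle v,Z_i\rangle Z_i$ for every tangent vector $v$. The holomorphic functions $\kappa_i=dz(Z_i)$ are linearly independent over $\Cm$, since both algebras are real forms of the algebra of M\"obius vector fields. On $SM$ we have
\[ \zeta=\sum_i\epsilon_i\langle v,Z_i\rangle\kappa_i,\qquad\langle v,Z_i\rangle=\mathrm{Re}(\kappa_i/\zeta). \]
Let $h$ be a polynomial, and let $F_i$ be a primitive of $h\kappa_i$. Since $\langle v,Z_i\rangle$ is constant along geodesics,
\begin{equation}\label{two}
\omega\,I(h\zeta^2)=\sum_i\epsilon_i\langle v,Z_i\rangle W^{F_i}.
\end{equation}
The mode $0$ of this first integral vanishes, because $I(\A_2)$ is orthogonal to $I(C^\infty(M))$.

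To compute this mode, note that for every holomorphic $F\in C^\infty(M)$,
\[ W^F_{[1]}=\frac\zeta{y_0}\int_0^1F'(z_t)\,dt,\qquad z_t=z^*+t(z-z^*). \]
Indeed, if $F$ is a polynomial, then $W^F/G=(F(b)-F(a))/(b-a)$ is a polynomial in $s$ and $p$. We evaluate it at $\sigma=0$ and use $G_{[1]}=\zeta/y_0$. The general case follows by approximation in $C^1(M)$.

By Lemma \ref{lem:holo}, the vanishing of the mode $0$ of \eqref{two} now reads
\[ \int_0^1h(z_t)\sum_i\epsilon_i\kappa_i(z)\kappa_i(z_t)\,dt=0\qquad\text{for all polynomials }h. \]
Choose an interior $z$ with $z^*\ne z$. Polynomials are dense in the continuous functions on a segment. So the holomorphic function $\sum\epsilon_i\kappa_i(z)\kappa_i(\cdot)$ vanishes on $[z^*,z]$, hence everywhere. By independence, $\kappa_i(z)=0$ for all $i$. This is impossible, as the $Z_i$ span every tangent plane. Hence $K=0$.

\medskip
\noindent{\bf The boundary is a circle.} Let $w:M\to\Cm$ be a holomorphic local isometry, and put $\dot w=w'(z)\zeta$. The linear first integrals have the basis $1/\dot w$, $\dot w$ and $J=w/\dot w-\bar w\dot w$. Write $Y_j=\alpha_j/\dot w+\gamma_j\dot w+\beta_jJ$, so that $y_j=(\alpha_j+\beta_jw)/w'$. Then \eqref{quad} becomes
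\[ \alpha(z)+\beta(z)w(z)=0,\qquad\alpha=\alpha_0z^2-\alpha_1z+\alpha_2,\qquad\beta=\beta_0z^2-\beta_1z+\beta_2. \]
The polynomial $\beta$ is nonzero, because the $Y_j$ also form a basis. The relations $\bar Y_0=-Y_2$ and $\bar J=-J$ give $\beta_2=\bar\beta_0$. So either $\beta(0)=0$, or the product of the two roots of $\beta$ has modulus $1$. In both cases $\beta$ has a root in the closed unit disk, and $\alpha$ must vanish there as well. Cancelling this root shows that $w$ is a M\"obius map. It is therefore an isometry from $M$ onto a round disk. This completes the proof of Theorem \ref{thm:orth}.\qed

\section{Reconstruction formula - Proof of Theorem \ref{thm:recons}}\label{sec:recons}

By \eqref{lift} and \eqref{ext}, $IRf=If=\D$. Since $I$ is injective on $\T$, we have $g=Rf=\lim Rf_{\le n}$ in $C^\infty(SM)$. The operator $P$ preserves the degree and $B$ lowers it by two, so
\[ (Rf_{\le n})_k=\sum_{j\ge0,\ k+2j\le n}PB^jf_{k+2j}. \]
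Letting $n\to\infty$ gives \eqref{recons}. The identity $\Pi_k\D=Ig_k$ was obtained in Section \ref{sec:range}. Finally, $g-Rf_{\le n}=\sum_{k>n}Rf_k$. The error bound follows from \eqref{onemode} and the rapid decay of $\|f_k\|$.\qed

\end{document}
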